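\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb,tikz}
\usetikzlibrary{shapes}
\theoremstyle{definition}
\newtheorem*{problem*}{Problem}

\newcommand{\PSP}{$\mathsf{PSPACE}$}
\newcommand{\NEXP}{$\mathsf{NEXPTIME}$}
\newcommand{\EXPSP}{$\mathsf{EXPSPACE}$}
\newcommand{\TEXP}{$\mathsf{2EXPTIME}$}
\newcommand{\AS}{\mathsf{P}^{=1}}
\newcommand{\NZ}{\mathsf{P}^{>0}}
\newcommand{\Can}{\mathsf{C}}
\newcommand{\Not}{\mathsf{N}}
\newcommand{\Real}{\mathsf{Real}}
\newcommand{\Exit}{\mathsf{Exit}}
\newcommand{\Good}{\mathsf{Good}}
\newcommand{\High}{\mathsf{High}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\nm}[1]{\mathsf{#1}}

\title{Pareto-Rationality and Qualitative Objectives in Stochastic Games}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
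\ccsdesc[100]{Theory of computation~Logic and verification}
\ccsdesc[100]{Theory of computation~Solution concepts in game theory}
\keywords{Rational verification, Stochastic games, Multiple objectives, Pareto-optimality, PCTL}

\begin{document}
\maketitle

\begin{abstract}
We study verification and synthesis against a Pareto-rational environment when the arena contains random choices and objectives have to hold almost surely. Behind these problems lies a basic question on turn-based stochastic games: can a player enforce a given Boolean combination of statements ``$\Omega$ holds almost surely'' and ``$\Omega$ holds with positive probability''? Such games are not determined. The question is known to be \NEXP-hard, and to our knowledge its decidability was open. We prove that it is \EXPSP-complete for reachability, safety, parity and Boolean B\"uchi objectives, and \TEXP-complete for LTL objectives. The same bounds hold for Stackelberg-Pareto synthesis in stochastic games, which for parity objectives is only \NEXP-complete in the absence of chance. Universal Pareto-rational verification remains in \PSP{} for parity and Boolean B\"uchi objectives. Finally, we show that decidability is lost when the statements may be nested: stochastic games with qualitative PCTL objectives are undecidable, although the same problem is decidable for Markov decision processes.
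\end{abstract}

\section{Introduction}

A system rarely needs to be correct against every conceivable behavior of its environment. The environment has goals of its own, and it is often easier to list these goals than to describe how it operates. In the model of Bruy\`ere, Raskin and Tamines~\cite{BRT22,BFRT24}, the system commits to a strategy, and the environment responds in a way that is Pareto-optimal for its objectives $\Omega_1,\dots,\Omega_t$. The strategy is correct if all these responses satisfy the objective $\Omega_0$ of the system. The \emph{universal Pareto-rational verification} (UPRV) problem asks whether all strategies allowed by a nondeterministic design are correct. The \emph{Stackelberg-Pareto synthesis} (SPS) problem asks whether some strategy is correct.

These problems were studied on arenas without chance, which leaves out lossy communication, failures and randomized protocols. In a stochastic arena, it is natural to count an objective as achieved when it holds with probability~1, as is done for Nash equilibria in~\cite{GHLNW21}. A payoff is then a property of a whole tree of plays. What the system does in one branch changes what is rational in the other branches, and a single lasso no longer certifies anything.

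The difficulty is not specific to Pareto-optimality. It is already present in the following \emph{query problem}: given a stochastic game and a Boolean combination of statements ``$\Omega_i$ holds almost surely'' and ``$\Omega_i$ holds with positive probability'', can the system make it true against all strategies of the environment? This is the general form of a qualitative specification with several objectives. It covers, for instance, all assume-guarantee specifications with almost-sure assumptions and guarantees. Graf, Lin and Majumdar~\cite{GLM26} showed that these games are not determined and are \NEXP-hard. We know of no earlier algorithm for them, even for reachability and safety objectives. If the statements may be nested, one obtains games with qualitative PCTL objectives. These belong to the framework of Br\'azdil, Bro\v{z}ek, Forejt and Ku\v{c}era~\cite{BBFK06} from 2006, and were solved in the case where the environment has no choices~\cite{BFK08}. We settle both questions.

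\begin{example}\label{ex:intro}
A request is routed at random to a client (the environment) or to a server (the system). The client handles it with protocol $a$ or $b$, and so does the server. The objective $\Omega_1$ (resp.\ $\Omega_2$) of the environment is that protocol $a$ (resp.\ $b$) is used. The system wants the client not to use $b$.

If the server commits to $a$, the only Pareto-optimal response is to use $a$ too, so this strategy is correct. The server thus steers the client by a decision that is never executed in the same play as the client's. If the server uses $b$ with positive probability, then using $b$ is a Pareto-optimal response and the strategy is incorrect. Consider also the query ``$\Omega_1$ holds almost surely or $\Omega_2$ holds almost surely''. The system cannot enforce it. The environment cannot enforce its negation by a pure strategy, since the server may happen to make the same choice. \lipicsEnd
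\end{example}

\subparagraph{Technical Contributions.} Our complexity results are listed in \autoref{tab:results}. They hold whether or not the system may randomize.

\begin{table}[ht]
\centering
\caption{Complexity of the three problems in turn-based stochastic games.}
\label{tab:results}
\resizebox{\textwidth}{!}{%
\begin{tabular}{l|l|l|l}
Objective & Query problem & SPS problem & UPRV problem\\ \hline
Parity (\autoref{thm:main}) & \EXPSP-complete & \EXPSP-complete & in \PSP\\
Boolean B\"uchi (\autoref{thm:main}) & \EXPSP-complete & \EXPSP-complete & \PSP-complete\\
LTL (\autoref{thm:ltl}) & \TEXP-complete & \TEXP-complete & \TEXP-complete
\end{tabular}}
\end{table}

First, we give one algorithm for all three problems (\autoref{thm:core}). It decides whether the system has a strategy under which some prescribed qualitative goals are achievable by the environment and some others are not. It works by recursion on the set of pending constraints, and solves one ordinary zero-sum stochastic game at each step. It also shows that finite memory suffices.

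Second, we prove that the query problem and the SPS problem are \EXPSP-hard, already when the objectives only concern the terminal vertex in which a play ends. The query problem is therefore also \EXPSP-complete in the reachability and safety setting of~\cite{GLM26}.

Third, we prove that stochastic games with qualitative PCTL objectives are undecidable, for pure as well as randomized strategies (\autoref{thm:pctl}).

\subparagraph{Related Work.} Without chance, the UPRV problem is in \PSP{} for parity objectives, \PSP-complete for Boolean B\"uchi objectives and \TEXP-complete for LTL~\cite{BRT22}, and the SPS problem is \NEXP-complete for parity objectives~\cite{BFRT24}. Quantitative reachability objectives are treated in~\cite{BGR24}. Rational verification of probabilistic systems has been studied for Nash equilibria and the core~\cite{GHLNW21,SNLW24}.

Boolean combinations of probabilistic constraints are well understood in Markov decision processes~\cite{EKVY08,BGR20}. In games, algorithms were known for fragments. These include disjunctions~\cite{WW21}, a sure objective combined with an almost-sure one~\cite{CP19}, and the determined fragments of~\cite{GLM26}, such as conjunctions of qualitative reachability and safety constraints. With arbitrary probability thresholds and pure strategies, conjunctions are already undecidable~\cite{CFKSW13}. For PCTL, undecidability with arbitrary thresholds is proved in~\cite{BBFK06}, and decidability of the qualitative fragment for Markov decision processes in~\cite{BFK08}. To our knowledge the qualitative two-player case had remained open.

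Several ingredients of our proofs come from earlier work. Obligations are distributed among successors in~\cite{BFK08,BFRT24}. Switching strategies when a conditional probability becomes small is a standard technique for prefix-independent objectives, see e.g.~\cite{GH10}. Random branching is used in~\cite{GLM26} to hide the choices of one player from the other. Our undecidability proof borrows from~\cite{BFF21} the idea of letting an adversary secretly permute random outcomes.

\subparagraph{Structure of the Paper.} \autoref{sec:def} defines the games and the problems. \autoref{sec:core} presents the algorithm. \autoref{sec:compl} establishes the complexity classes for parity and Boolean B\"uchi objectives, and \autoref{sec:ltl} for LTL. \autoref{sec:pctl} proves undecidability for qualitative PCTL. We conclude in \autoref{sec:concl}.

\section{Definitions and the Studied Problems}\label{sec:def}

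\subsection{Definitions}

\subparagraph{Arenas and Plays.} An \emph{arena} $G=(V,V_0,V_1,V_P,E,\delta,v_0)$ is a finite directed graph $(V,E)$ without dead ends, with an initial vertex $v_0$. The set $V$ is partitioned into the vertices $V_0$ of Player~$0$ (the system), the vertices $V_1$ of Player~$1$ (the environment), and the \emph{random} vertices $V_P$. For $v\in V_P$, $\delta(v)$ is a rational distribution whose support is the set of successors of $v$. A \emph{terminal} is a vertex whose only outgoing edge is a self-loop. \emph{Plays} are infinite paths and \emph{histories} are finite nonempty paths; both may start at any vertex.

\subparagraph{Strategies.} A \emph{strategy} of Player~$i$ maps each history ending in a vertex $v\in V_i$ to a distribution on the successors of $v$. It is \emph{pure} if it only uses Dirac distributions. We write $\sigma$ for strategies of Player~$0$ and $\tau$ for those of Player~$1$. A history is \emph{consistent} with a strategy if the strategy gives positive probability to every move of its player in that history. For a measurable set $D$ of plays, $\Pr^{\sigma,\tau}_h(D)$ is the probability of obtaining a play of $D$ when the history $h$ is continued according to $\sigma$, $\tau$ and $\delta$. We omit $h$ when $h=v_0$.

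We fix one of two conventions: Player~$0$ is either restricted to pure strategies or not. All results hold under both. Player~$1$ may randomize.

\subparagraph{Objectives.} An \emph{objective} is a measurable set $\Omega$ of plays, and $\overline{\Omega}$ is its complement. A \emph{Boolean B\"uchi} objective is given by some sets of vertices and a Boolean formula over the statements ``this set is visited infinitely often''. These objectives are closed under Boolean operations. They are \emph{prefix-independent}: adding or removing a prefix does not affect membership. A \emph{parity} objective assigns priorities to vertices and asks that the least priority seen infinitely often be even. It is a Boolean B\"uchi objective of polynomial size. A \emph{reachability} (resp.\ \emph{safety}) objective asks to visit (resp.\ avoid) a set of vertices.

\subsection{Queries and Pareto-Rationality}

\subparagraph{Queries.} A \emph{query} over objectives $\Omega_1,\dots,\Omega_t$ is a Boolean formula over the atoms $\AS(\Omega_i)$ and $\NZ(\Omega_i)$. For a pair $(\sigma,\tau)$, these atoms mean $\Pr^{\sigma,\tau}(\Omega_i)=1$ and $\Pr^{\sigma,\tau}(\Omega_i)>0$.

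\begin{problem*}
The \emph{query problem} is to decide, given an arena, objectives and a query $\varphi$, whether there is a strategy $\sigma$ such that $(\sigma,\tau)$ satisfies $\varphi$ for all $\tau$.
\end{problem*}

\subparagraph{Payoffs.} Let Player~$0$ have objective $\Omega_0$ and Player~$1$ have objectives $\Omega_1,\dots,\Omega_t$. The \emph{payoff} of $(\sigma,\tau)$ is the vector $p\in\{0,1\}^t$ with $p_i=1$ iff $\Pr^{\sigma,\tau}(\Omega_i)=1$. A response $\tau$ to $\sigma$ is \emph{Pareto-optimal} if no response to $\sigma$ has a strictly larger payoff in the componentwise order. The strategy $\sigma$ is \emph{correct} if $\Pr^{\sigma,\tau}(\Omega_0)=1$ for all Pareto-optimal responses $\tau$.

\begin{problem*}
Given an arena and objectives $\Omega_0,\dots,\Omega_t$, the \emph{SPS problem} is to decide whether some strategy of Player~$0$ is correct. The \emph{UPRV problem} is to decide whether all of them are.
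\end{problem*}

As in~\cite{BRT22}, a design given as a nondeterministic Moore machine is handled by taking its product with the arena. We will see in \autoref{lem:correct} that correctness does not depend on whether Player~$1$ may randomize. Hence, when $V_P=\emptyset$ and Player~$0$ is pure, we recover exactly the problems of~\cite{BRT22,BFRT24}.

\subsection{Tools}

We use the following known results. The \emph{value} of a vertex $v$ for an objective $\Omega$ is $\sup_\sigma\inf_\tau\Pr_v^{\sigma,\tau}(\Omega)$, where both players may randomize.

\begin{proposition}\label{prop:known}
\begin{romanenumerate}
\item \textnormal{\cite{Aumann64}} Fix $\sigma$ and $h$. For every $\tau$, the measure $\Pr_h^{\sigma,\tau}$ is an average of measures $\Pr_h^{\sigma,\tau'}$ with $\tau'$ pure. Every convex combination of finitely many measures $\Pr_h^{\sigma,\tau_k}$ equals $\Pr_h^{\sigma,\tau}$ for some $\tau$.
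\item \textnormal{\cite{CJH03,CJH04,Cha12}} For a Boolean B\"uchi objective, each player has a pure finite-memory strategy that guarantees the value against all strategies of the opponent. The vertices of value~$0$ and those of value~$1$ can be computed in polynomial space. If the formula has size $L$ and uses $d\geq1$ sets, they can also be computed in time $(|G|\cdot d!)^{O(d)}\cdot L^{O(1)}$.
\end{romanenumerate}
\end{proposition}

The time bound follows by turning the objective into a parity objective with a latest appearance record, and then applying the reduction to non-stochastic parity games of~\cite{CJH03}.

\begin{lemma}\label{lem:thin}
Let $\sigma$ be a strategy, $v$ a vertex and $D$ a measurable set of plays. Let $\mathcal T$ be either the set of all strategies of Player~$1$ or a singleton. Put $f(h)=\inf_{\tau\in\mathcal T}\Pr_h^{\sigma,\tau}(D)$, and suppose that $f(v)=2\varepsilon>0$. Call $h$ \emph{low} if $f(h)\le\varepsilon$, and let $\High$ be the set of plays from $v$ without a low prefix. Then for all $\tau\in\mathcal T$,
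\[\Pr\nolimits_v^{\sigma,\tau}(\High)\ge\varepsilon \qquad\text{and}\qquad \Pr\nolimits_v^{\sigma,\tau}(\High\setminus D)=0.\]
\end{lemma}
\begin{proof}
Let $\eta>0$. After the first low history $h$, replace $\tau$ by a strategy of $\mathcal T$ for which $D$ has probability at most $\varepsilon+\eta$ from $h$. The resulting strategy $\tau'$ is in $\mathcal T$, so $2\varepsilon\le\Pr_v^{\sigma,\tau'}(D)\le\Pr_v^{\sigma,\tau}(\High)+\varepsilon+\eta$. This gives the first claim. By L\'evy's zero-one law, along almost every play, $\Pr_h^{\sigma,\tau}(D)$ converges to $1$ if the play is in $D$ and to $0$ otherwise. Along a play of $\High$ it stays above $\varepsilon$, which gives the second claim.
\end{proof}

\section{Realizing Requirements}\label{sec:core}

In this section we fix an arena $G$ and $K$ pairs $(A_i,B_i)$ of Boolean B\"uchi objectives. For each index $i$ we consider five \emph{modes}. A strategy $\sigma$ \emph{satisfies}, after a history $h$,
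\begin{itemize}
\item mode $\Can_1$ (``can'') if $\Pr_h^{\sigma,\tau}(A_i)=1$ for some $\tau$;
\item mode $\Can_2$ if $\Pr_h^{\sigma,\tau}(A_i)=1$ and $\Pr_h^{\sigma,\tau}(B_i)>0$ for some $\tau$;
\item mode $\Not_1$ (``cannot'') if it does not satisfy $\Can_1$, and mode $\Not_2$ if it does not satisfy $\Can_2$;
\item mode $0$ always.
\end{itemize}
In the first two cases $\tau$ is called a \emph{witness}. By \autoref{prop:known}(i), if there is a witness then there is a pure one.

A \emph{requirement} $R$ assigns a mode $R(i)$ to each index $i$, and it is satisfied when all these modes are. Let $\Real(R)$ be the set of vertices from which some strategy satisfies $R$. By prefix-independence, if $\sigma$ satisfies $R$ after a history ending in $u$, then $u\in\Real(R)$. Conversely, after any history ending in $\Real(R)$, Player~$0$ can switch to a strategy that satisfies $R$.

\begin{theorem}\label{thm:core}
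Given $G$, the pairs $(A_i,B_i)$ and $R$, the set $\Real(R)$ can be computed in polynomial space. It can also be computed in time $2^{O(K\Delta)}\cdot(|G|\cdot d!)^{O(d)}\cdot L^{O(1)}$. Here $\Delta$ is the maximal out-degree of $G$, $L$ is the total size of the formulas, and $d$ is the number of sets they use. From each vertex of $\Real(R)$, a finite-memory strategy satisfies $R$.
\end{theorem}

\subparagraph{Intuition of the Algorithm.} A requirement at a vertex splits into requirements at its successors, and modes can only decrease in this process. Vertices where all successors receive a smaller requirement are handled by recursion. The main point is that, as long as no such vertex is met, the $K$ constraints cannot be separated from one another. They then behave as one objective, which has to be won almost surely or with positive probability in an ordinary zero-sum game.

\subsection{Splits and the Layer Game}

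The \emph{weight} of $R$ is the sum of the subscripts of its modes, where mode $0$ has weight $0$. An index is \emph{existential} if its mode is $\Can_1$ or $\Can_2$. It is \emph{positive} if its mode is $\Can_2$ or $\Not_1$; these are the modes that need some event to have positive probability. We derive two requirements from $R$, both implied by $R$:
\begin{itemize}
\item $R^\forall$ is obtained by giving mode $0$ to all existential indices;
\item $R^-$ is obtained by replacing $\Can_2$ with $\Can_1$ and $\Not_1$ with $0$.
\end{itemize}

\subparagraph{Splits.} A \emph{support} at $v\in V_1\cup V_P$ is the set of all successors of $v$. A support at $v\in V_0$ is a nonempty set of successors, which must be a singleton if Player~$0$ is pure. A \emph{split} of $R$ at $v$ consists of a support $U$ and requirements $(R_u)_{u\in U}$. For each index $i$ separately, the modes $R_u(i)$ must be as follows.

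\begin{center}
\begin{tabular}{c|l|l}
$R(i)$ & $v\in V_1$ & $v\in V_0\cup V_P$\\ \hline
$\Can_2$ & one is $\Can_2$, the others are $0$ & one is $\Can_2$, the others are $\Can_1$\\
$\Can_1$ & one is $\Can_1$, the others are $0$ & all are $\Can_1$\\
$\Not_2$ & all are $\Not_2$, or all are $\Not_1$ & all are $\Not_2$, or one is $\Not_1$ and the others are $0$\\
$\Not_1$ & all are $\Not_1$ & one is $\Not_1$, the others are $0$\\
$0$ & all are $0$ & all are $0$
\end{tabular}
\end{center}

\begin{lemma}\label{lem:split}
Let $h$ end in $v$. Let $U$ be the support of $\sigma(h)$ if $v\in V_0$, and the set of all successors of $v$ otherwise. Then $\sigma$ satisfies $R$ after $h$ iff there is a split $(R_u)_{u\in U}$ of $R$ at $v$ such that $\sigma$ satisfies $R_u$ after $hu$ for all $u\in U$.
\end{lemma}
\begin{proof}
Player~$1$ chooses his strategies after the different histories $hu$ independently. If $v\in V_1$, then $\Can_k$ holds after $h$ iff it holds after some $hu$. If $v\notin V_1$, then $\Can_1$ holds after $h$ iff it holds after all $hu$, and $\Can_2$ holds after $h$ iff moreover it holds after some $hu$. Negating these statements gives the rows $\Not_1$ and $\Not_2$. The option ``all are $\Not_1$'' in row $\Not_2$ is sound because $\Not_1$ implies $\Not_2$.
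\end{proof}

In a split, each $R_u$ is either equal to $R$ or of smaller weight. The split is \emph{strict} if $R_u\neq R$ for all $u$. Let $\Exit(R)$ be the set of vertices having a strict split with $u\in\Real(R_u)$ for all $u$. By \autoref{lem:split}, $\Exit(R)\subseteq\Real(R)$.

\subparagraph{The Layer Game.} Let $Z=\Real(R^-)$ if $R$ has a positive index, and $Z=V$ otherwise. Thus $\Real(R)\subseteq Z$. The arena $H_R$ has vertex set $Z$. The vertices of $\Exit(R)$ become \emph{winning} terminals. Any other vertex $v\in Z$ is treated as follows.
\begin{itemize}
\item If $v\in V_0$, it keeps its edges that lead to $Z$.
\item If $v\in V_P$, or if $v\in V_1$ and $R$ has no existential index, it keeps all its edges provided that they all lead to $Z$. Otherwise it keeps none.
\item If $v\in V_1$ and $R$ has an existential index, it is given to Player~$0$. It keeps the edges $(v,u)$ such that $u\in Z$ and all other successors of $v$ are in $\Real(R^\forall)$.
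\end{itemize}
A vertex left without edges becomes a \emph{losing} terminal. Let $\Good_R$ be the intersection, over all indices $i$ with $R(i)\neq0$, of
\[A_i\cap B_i \text{ for } \Can_2,\qquad A_i \text{ for } \Can_1,\qquad \overline{A_i\cap B_i} \text{ for } \Not_2,\qquad \overline{A_i} \text{ for } \Not_1.\]
The objective $W_R$ of Player~$0$ in $H_R$ is to reach a winning terminal, or to reach no winning or losing terminal and satisfy $\Good_R$. It is a Boolean B\"uchi objective.

\begin{proposition}\label{prop:layer}
Let $v\in Z$. If $R$ has a positive index, then $v\in\Real(R)$ iff $v$ has positive value in $(H_R,W_R)$. Otherwise, $v\in\Real(R)$ iff $v$ has value~$1$.
\end{proposition}

We prove the two implications in the next two subsections.

\subsection{From the Layer Game to the Requirement}\label{sec:sound}

Suppose that the value of $v$ is as stated. Let $\theta$ be a pure finite-memory optimal strategy of Player~$0$ in $H_R$. We apply \autoref{lem:thin} in $H_R$ to $\theta$, the objective $W_R$, and all strategies of Player~$1$.

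\subparagraph{The Strategy.} Call a history from $v$ \emph{regular} if it is a history of $H_R$ consistent with $\theta$, has no low prefix, and visits no winning terminal. It then visits no losing terminal either, since such histories are low. On regular histories ending in $V_0$, the strategy $\sigma$ copies $\theta$. The shortest non-regular prefix $h$ of a play consistent with $\sigma$ is of one of three kinds.
\begin{description}
\item[Deviation.] The last move of $h$ was made from a vertex of $V_1$ that $H_R$ gives to Player~$0$, and it differs from the move of $\theta$. Then $h$ ends in $\Real(R^\forall)$, and $\sigma$ switches to a strategy satisfying $R^\forall$.
\item[Exit.] The history $h$ is not a deviation and ends in $\Exit(R)$. Then $\sigma$ switches to a strategy satisfying $R$.
\item[Drop.] The history $h$ is not a deviation and is low. This requires a positive index, since otherwise the value is $1$ and $f=1$ on all histories consistent with $\theta$. So $h$ ends in $Z=\Real(R^-)$, and $\sigma$ switches to a strategy satisfying $R^-$.
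\end{description}

Call a play regular if all its prefixes are. For every strategy $\tau$ in $G$, the following holds under $\Pr_v^{\sigma,\tau}$.
\begin{description}
\item[(a)] Almost every regular play is in $\Good_R$.
\item[(b)] With positive probability, the play is regular, exits or deviates.
\end{description}
If $R$ has no existential index, then $\tau$ induces a strategy in $H_R$, and (a) and (b) are given by \autoref{lem:thin}. Otherwise Player~$1$ has no vertex in $H_R$. Each regular history is then at most as likely under $(\sigma,\tau)$ as it is under $\theta$ in $H_R$, so (a) follows from \autoref{lem:thin}. As for (b), either a deviation has positive probability, or the probabilities in $G$ and $H_R$ agree up to the first exit or drop and \autoref{lem:thin} applies.

\subparagraph{Correctness.} We check the mode of each index $i$.
\begin{itemize}
\item \emph{Modes $\Can_1$ and $\Can_2$.} Let $\tau$ follow $\theta$ on regular histories. After an exit it plays a witness for $R(i)$, and after a drop it plays a witness for $R^-(i)=\Can_1$. There is no deviation, so $A_i$ holds almost surely by (a). In mode $\Can_2$, regular plays are almost surely in $B_i$, and $B_i$ has positive probability after each exit. So $B_i$ has positive probability by (b).
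\item \emph{Mode $\Not_1$.} Fix $\tau$. Regular plays are almost surely in $\overline{A_i}$. After an exit or a deviation, $\sigma$ satisfies $\Not_1$, so $\overline{A_i}$ has positive probability. By (b), $A_i$ does not hold almost surely.
\item \emph{Mode $\Not_2$.} Let $\tau$ be such that $A_i$ holds almost surely. After each of the three kinds of switch, $\sigma$ satisfies $\Not_2$. So $B_i$ has probability $0$ after every switch that is reached with positive probability. By (a), almost no regular play is in $A_i\cap B_i$. Hence $B_i$ has probability $0$.
\end{itemize}
Therefore $v\in\Real(R)$.

\subsection{From the Requirement to the Layer Game}

Suppose that $\sigma$ satisfies $R$ from $v$. For each existential index $i$, fix a pure witness $\tau_i$. Let $h$ be a history from $v$ consistent with $\sigma$. A non-existential index $i$ \emph{holds} after $h$ if $\sigma$ satisfies $R(i)$ after $h$. An existential index $i$ \emph{holds} after $h$ if $h$ is consistent with $\tau_i$ and $\tau_i$ is a witness for $R(i)$ after $h$. We call $h$ \emph{inner} if it does not visit $\Exit(R)$ and all indices hold after all its prefixes, including $h$ itself. The \emph{children} of $h$ are its one-step extensions consistent with $\sigma$.

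\begin{lemma}\label{lem:inner}
Let $h$ be an inner history ending in $u$.
\begin{romanenumerate}
\item If $R(i)=\Not_2$, then $\sigma$ satisfies $\Can_1$ at index $i$ after $h$.
\item Suppose $u\in V_1$. Then $\sigma$ satisfies $R^\forall$ after all children. If there is no existential index, all indices hold after all children. Otherwise all witnesses $\tau_i$ choose the same child, and all indices hold after it.
\item Suppose $u\notin V_1$. Then $\sigma$ satisfies $R^-$ after all children. After each child, either all indices hold or no positive index holds. If there are at least two positive indices, there is exactly one child after which all indices hold.
\end{romanenumerate}
\end{lemma}
\begin{proof}
Since $u\notin\Exit(R)$, no strict split is satisfied by $\sigma$ after the children of $h$. Recall that a split is chosen independently for each index.

(i) Otherwise $\sigma$ satisfies $\Not_1$ at index $i$ after $h$. We can then use the second option of row $\Not_2$ for this index. No child keeps mode $\Not_2$, so the split is strict.

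(ii) The non-existential indices hold after all children by \autoref{lem:split}. An existential index $i$ holds after the child chosen by $\tau_i$. If two witnesses chose different children, passing each existential index to the child chosen by its witness would give a strict split.

(iii) Each $\tau_i$ makes $A_i$ almost sure after every child. If $R(i)=\Not_2$, then by (i) no child satisfies $\Not_1$ at index $i$, so all of them satisfy $\Not_2$. Thus $R^-$ is satisfied, and all non-positive indices hold, after every child. This proves the claim when there is at most one positive index.

Each positive index holds after at least one child. If two distinct positive indices held after two distinct children, passing them to these children would give a strict split. So if there are at least two positive indices, they all hold after the same child and after no other.
\end{proof}

\subparagraph{The Strategy.} We define a strategy $\theta$ in $H_R$. After an inner history ending in $V_0$ it copies $\sigma$. If $R$ has an existential index, then after an inner history ending in $V_1$ it copies the common move of the witnesses. Elsewhere it is arbitrary. By \autoref{lem:inner}, these moves exist in $H_R$, and no inner history ends in a losing terminal.

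Fix a pure optimal strategy of Player~$1$ in $H_R$. Let $\tau$ be a pure strategy in $G$ that agrees with it on inner histories; if $R$ has an existential index, let $\tau$ instead agree with the witnesses on inner histories. Up to the first non-inner prefix, plays have the same distribution in $H_R$ and under $\Pr=\Pr_v^{\sigma,\tau}$ in $G$.

Let $\In$ be the set of plays all of whose prefixes are inner. By \autoref{lem:inner}, almost every other play first leaves the inner histories in one of two ways. Either it reaches $\Exit(R)$, and then it is winning in $H_R$. Or it \emph{leaks}: $R$ has a positive index, and the play reaches a child after which no positive index holds.

\begin{lemma}\label{lem:as}
Almost every play of $\In$ is in $A_i$ for each existential index $i$, and outside $A_i\cap B_i$ for each index $i$ of mode $\Not_2$.
\end{lemma}
\begin{proof}
If $i$ is existential, then $\Pr$ agrees on $\In$ with $\Pr_v^{\sigma,\tau_i}$, which gives the first claim.

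Let $R(i)=\Not_2$, and suppose that $D=\In\cap A_i\cap B_i$ has positive probability. Apply \autoref{lem:thin} to $\sigma$, $D$ and $\mathcal T=\{\tau\}$. Let $h$ be a shortest low prefix that has positive probability, and let $g$ be $h$ without its last vertex. Since $g$ is not low, $D$ has positive probability after $g$, so $g$ is inner. Moreover $g$ does not end in $V_1$, because $\tau$ is pure and we would then have $f(g)=f(h)$. By \autoref{lem:inner}(i) and \autoref{lem:split}, $\sigma$ satisfies $\Can_1$ at index $i$ after $h$.

Let $\tau'$ follow $\tau$ and switch, after each such $h$, to a witness for $\Can_1$. The set $\High$ has positive probability and is almost surely included in $D$. Hence under $\tau'$, the objective $A_i$ holds almost surely and $B_i$ holds with positive probability. This contradicts mode $\Not_2$.
\end{proof}

\subparagraph{Correctness.} If $R$ has no positive index, there are no leaks. By \autoref{lem:as}, $\theta$ achieves $W_R$ almost surely against an optimal strategy, so $v$ has value $1$.

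Suppose now that $R$ has a positive index. We show that $\theta$ achieves $W_R$ with positive probability, so that $v$ has positive value. We may assume that almost every play is in $\In$ or leaks, since otherwise a winning terminal is reached with positive probability. Let $i$ be a positive index.
\begin{itemize}
\item If $R(i)=\Can_2$, then $B_i$ has positive probability under $(\sigma,\tau_i)$. After a leak it has probability $0$, because $\tau_i$ still makes $A_i$ almost sure but $i$ does not hold. Hence $\Pr(\In\cap B_i)>0$.
\item If $R(i)=\Not_1$, then after each leak Player~$1$ has a strategy that makes $A_i$ almost sure. Let him play $\tau$ and switch to these strategies at leaks. Since $\sigma$ satisfies $\Not_1$, the objective $A_i$ still fails with positive probability. Hence $\Pr(\In\cap\overline{A_i})>0$.
\end{itemize}
If $i$ is the only positive index, \autoref{lem:as} now gives $\Pr(\In\cap\Good_R)>0$. If there are at least two, then by \autoref{lem:inner}(iii) only one play of $\In$ is consistent with the pure strategy $\tau$. This play has positive probability and belongs to each of the sets found above. By \autoref{lem:as} it is in $\Good_R$. This completes the proof of \autoref{prop:layer}.

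\begin{proof}[Proof of \autoref{thm:core}]
The game $H_R$ is determined by the sets $\Real(R')$ for requirements $R'$ of smaller weight. Indeed, $R^-$ is only used when there is a positive index, $R^\forall$ only when there is an existential one, and $\Exit(R)$ only involves strict splits. So Propositions~\ref{prop:layer} and~\ref{prop:known}(ii) give a recursive algorithm.

The recursion has depth at most $2K+1$. Each call stores a constant number of sets of vertices and one split at a time, so the space used is polynomial. Alternatively, we can tabulate $\Real(R')$ for all $5^K$ requirements by increasing weight. There are $2^{O(K\Delta)}$ splits at each vertex, which gives the time bound.

Finally, in \autoref{sec:sound}, the number $f(h)$ only depends on the last vertex of $h$ and on the memory state of $\theta$. By induction on the weight, the strategy constructed there can be taken finite-memory.
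\end{proof}

\section{Complexity Classes of the Three Problems}\label{sec:compl}

\begin{theorem}\label{thm:main}
\begin{romanenumerate}
\item The query problem and the SPS problem are \EXPSP-complete for parity objectives, for Boolean B\"uchi objectives, and for reachability and safety objectives.
\item The UPRV problem is in \PSP{} for parity objectives, and \PSP-complete for Boolean B\"uchi objectives.
\end{romanenumerate}
\end{theorem}

\subsection{Upper Bounds}\label{sec:upper}

Reachability and safety objectives become Boolean B\"uchi objectives if the arena records which of the given sets have been visited. This multiplies its size by at most $2^{t+1}$, which does not affect membership to \EXPSP. We therefore only consider Boolean B\"uchi objectives.

\subparagraph{Membership of the Query Problem to \EXPSP.} Let $\mathcal L$ consist of the $2t$ objectives $\Omega_i$ and $\overline{\Omega_i}$. The \emph{signature} of $(\sigma,\tau)$ is the set of members of $\mathcal L$ that have positive probability. It is nonempty, and it determines the truth of every query. For $X\subseteq\mathcal L$, let $A_X$ be the set of plays that belong to no member of $\mathcal L\setminus X$.

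A nonempty set $X$ is the signature of $(\sigma,\tau)$ for some $\tau$ iff $\sigma$ satisfies $\Can_2$ for all pairs $(A_X,B)$ with $B\in X$. The direct implication is clear. For the converse, take the uniform convex combination of the witnesses, using \autoref{prop:known}(i).

There are $2^{O(t)}$ such pairs. We enumerate the requirements that give each pair mode $\Can_2$ or $\Not_2$. Every strategy satisfies exactly one of them, and this requirement determines the signatures that Player~$1$ can obtain. We accept if there is a requirement $R$ such that all these signatures satisfy the query and $v_0\in\Real(R)$. By \autoref{thm:core}, this takes exponential space.

\subparagraph{Membership of the SPS and UPRV Problems.} For a payoff $p$, let $A_p=\bigcap_{p_i=1}\Omega_i$.

\begin{lemma}\label{lem:correct}
A strategy $\sigma$ is incorrect iff there is a payoff $p$ such that $\sigma$ satisfies $\Can_2$ for the pair $(A_p,\overline{\Omega_0})$, and $\Not_1$ for the pair $(A_p\cap\Omega_j,\overline{\Omega_0})$ for each $j$ with $p_j=0$. This also holds if Player~$1$ is restricted to pure strategies.
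\end{lemma}
\begin{proof}
The $\Not_1$ conditions say that no response has a payoff strictly larger than $p$. Under these conditions, the witnesses for $\Can_2$ are exactly the responses with payoff $p$ that violate $\Omega_0$ with positive probability. The last claim holds because witnesses can be taken pure.
\end{proof}

For the UPRV problem, we try each payoff $p$ and test the requirement of \autoref{lem:correct}. It has at most $t+1$ indices, so polynomial space suffices by \autoref{thm:core}.

For the SPS problem, we take two indices for each pair $(A_p,\overline{\Omega_0})$. We enumerate the requirements that give mode $\Can_1$ or $\Not_1$ to the first index, and $\Can_2$ or $\Not_2$ to the second. By \autoref{lem:correct}, the requirement satisfied by $\sigma$ determines whether $\sigma$ is correct. We conclude as for the query problem.

\subparagraph{Lower Bound for the UPRV Problem.} The reduction of~\cite{BRT22} applies unchanged. Take a zero-sum game without random vertices in which Player~$0$ has a Boolean B\"uchi objective $\Omega$; solving such games is \PSP-hard~\cite{HD05}. Let Player~$1$ first choose between this game and a fresh terminal. The objective $\Omega_0$ is to enter the game, and $\Omega_1$ is to enter it and violate $\Omega$.

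If Player~$0$ has a winning strategy, then all responses to it have payoff $0$. Moving to the terminal is then Pareto-optimal, so this strategy is incorrect. Otherwise Player~$1$ has a pure winning strategy, which gives payoff $1$ against every $\sigma$. Then all strategies are correct.

\subsection{Hardness of the Query and SPS Problems}

\subparagraph{The Succinct QBF Problem.} An instance consists of a number $n\ge1$ in unary and a Boolean circuit. With $T=2^n$, it describes a formula $\exists y_1\forall y_2\exists y_3\cdots\exists y_{T-1}\,\Phi$, where $\Phi$ is a conjunction of $T$ clauses. Given $i$, the number of a clause $C$, and a bit $m$, the circuit tells whether $y_i=m$ satisfies $C$.

Deciding the truth of such formulas is \EXPSP-hard. Indeed, \EXPSP{} equals alternating exponential time~\cite{CKS81}. The choices of an alternating machine form the first variables, and they are followed by existential variables for its computation table. We pad with unused variables and repeated clauses. The Cook--Levin clauses are described by a circuit of polynomial size.

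\subparagraph{Intuition of the Reduction.} The players choose the values of the variables one round at a time. In each round, a random side branch lets Player~$1$ ask whether a given \emph{fact} holds, such as ``this is round $i$'' or ``this is round $i$ and clause $C$ is satisfied''. On the main branch, Player~$0$ never learns these questions. Player~$1$ can thus compare the answers given in different rounds.

The arena is too small to count rounds, so we use two kinds of rules. \emph{Forward} rules allow Player~$0$ to claim a fact about round $i$ only if he has earlier claimed a supporting fact about round $i-1$. They cannot prevent false claims, but a false claim about round $i$ can only be made after round $i$. \emph{Backward} rules force him to advance his clock in every round. He must therefore claim that $\Phi$ is satisfied in round $T$ exactly, when a false claim is not yet possible.

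\subparagraph{The Arena.} The \emph{facts} are the pairs $(i,\star)$ with $0\le i\le T$, and the pairs $(i,C)$ with $0\le i<T$ and $C$ a clause. We call $i$ the \emph{time} of the fact. Facts are encoded by words of $\ell=O(n)$ bits.

The arena $G_0$ is played in rounds $r=0,1,2,\dots$, and only remembers the parity $c=r\bmod 2$. A round $r\ge1$ proceeds as follows (see \autoref{fig:round}).
\begin{enumerate}
\item A \emph{move} $m\in\{0,1\}$ is chosen, by Player~$0$ if $r$ is odd and by Player~$1$ if $r$ is even.
\item Player~$1$ either goes to the terminal $\nm{stop}_c$ or continues.
\item With probability $1/2$ the next round starts. Otherwise the play enters the \emph{test} of this round.
\item In the test, for $k=1,\dots,\ell$, Player~$1$ chooses a bit $x$. With probability $1/2$ the play ends in the terminal $\nm{bit}_{c,k,x}$, and otherwise it continues. The $\ell$ bits form the \emph{question}.
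\item Player~$0$ answers by going to the terminal $\nm{flag}_{c,m}$ (yes) or to the terminal $\nm{ok}$ (no).
\end{enumerate}
Round $0$ uses its own non-terminal vertices and starts at step~3, with $m=0$. Its answer is built into the arena: it is yes iff the question is $(0,\star)$. The arena has size $O(\ell)$, and a terminal is reached almost surely. Let $\Theta$ be the set of terminals.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,font=\small]
\node[draw,rounded corners] (m) at (0,0) {move $m$};
\node[draw,minimum size=6mm] (h) at (2,0) {};
\node[draw,diamond,minimum size=7mm] (f) at (3.8,0) {};
\node (n) at (6.4,0) {next round};
\node (s) at (2,-1.4) {$\nm{stop}_c$};
\node[draw,dashed] (q) at (3.8,-1.4) {question};
\node (b) at (3.8,-2.5) {$\nm{bit}_{c,k,x}$};
\node[draw,circle,minimum size=6mm] (a) at (6,-1.4) {};
\node (y) at (8.2,-1) {$\nm{flag}_{c,m}$};
\node (o) at (8.2,-1.8) {$\nm{ok}$};
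\foreach \u/\v in {m/h,h/f,f/n,h/s,f/q,q/b,q/a,a/y,a/o} \draw[->] (\u) -- (\v);
\end{tikzpicture}
\caption{A round of parity $c$. The circle belongs to Player~$0$, the square to Player~$1$, and the diamond is random.}
\label{fig:round}
\end{figure}

\subparagraph{Rules.} A \emph{rule} consists of bits $c$ and $m$, a \emph{conclusion} $a$, a \emph{premise} $b$, and a direction. The bits $c,m$ are arbitrary, and the facts $a,b$ are as follows.
\begin{itemize}
\item Forward: $a=(i,\star)$ and $b=(i-1,\star)$, for $1\le i\le T$.
\item Forward: $a=(i,C)$ for $1\le i<T$, with $b=(i-1,\star)$ if $y_i=m$ satisfies $C$, and $b=(i-1,C)$ otherwise.
\item Forward: $a=(T,\star)$ and $b=(T-1,C)$, for every clause $C$.
\item Backward: $a=(i,\star)$ and $b=(i+1,\star)$, for $0\le i<T$.
\end{itemize}
We identify a rule with the set of terminals
\[X=\{\nm{ok},\nm{flag}_{c,m}\}\cup\{\nm{bit}_{c,k,a_k},\ \nm{bit}_{1-c,k,b_k}\mid 1\le k\le\ell\}\cup S,\]
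where $a_k$ and $b_k$ are the bits of $a$ and $b$. Here $S=\{\nm{stop}_0,\nm{stop}_1\}$ for a forward rule, and $S=\{\nm{stop}_c\}$ for a backward rule. A strategy $\tau$ \emph{exposes} $\sigma$ with this rule if, under $(\sigma,\tau)$, the terminal $\nm{flag}_{c,m}$ has positive probability and all terminals outside $X$ have probability $0$.

\begin{lemma}\label{lem:true}
If the formula is true, then Player~$0$ has a pure strategy that cannot be exposed.
\end{lemma}
\begin{proof}
Let $\sigma$ choose its moves according to a winning strategy for the formula, the move of round $r<T$ being the value of $y_r$. In round $r$, it answers yes exactly to the facts of time $r$ that are of the form $(r,\star)$, or of the form $(r,C)$ with $C$ satisfied by the first $r$ moves.

Suppose that $\tau$ exposes $\sigma$ with a rule $(c,m,a,b)$. Each bit chosen in a test leads to its terminal with positive probability. So in the tests reached with positive probability, $\tau$ asks $a$ in rounds of parity $c$ and $b$ in the other rounds. Consider a history of positive probability that ends in $\nm{flag}_{c,m}$, in round $r$. Then $a$ has time $r$ and receives the answer yes.

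If the rule is forward, then $r\geq1$, and the test of round $r-1$ along this history is also reached with positive probability. For each of the three kinds of forward rules, $\sigma$ answers yes to $b$ there. For the third kind, this is because the moves satisfy $\Phi$. If the rule is backward, then round $r+1$ starts with positive probability, and $\tau$ does not stop in it since $\nm{stop}_{1-c}\notin X$. In its test, $\sigma$ answers yes to $b=(r+1,\star)$. In both cases some terminal $\nm{flag}_{1-c,m'}\notin X$ has positive probability, a contradiction.
\end{proof}

\begin{lemma}\label{lem:false}
If some strategy $\sigma$, pure or not, cannot be exposed, then the formula is true.
\end{lemma}
\begin{proof}
A \emph{position} of length $r$ is a sequence $\mu=m_1\cdots m_r$ of moves in which the moves of Player~$0$ have positive probability under $\sigma$. It determines a unique history leading to the test of round $r$. We say that $\mu$ \emph{flags} $a$ if the answer to $a$ in this test is yes with positive probability. The empty position flags $(0,\star)$ and nothing else.

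\medskip\noindent\emph{Claim 1. Suppose that a position $\mu$ of length $r$ flags a fact $a$ of time $i$. Then $r\ge i$. If $r=i$ and $a=(i,C)$, then $\mu$ satisfies $C$. If $r=i=T$, then $\mu$ satisfies $\Phi$.}

We use induction on $i$, the case $i=0$ being clear. Let $i\ge1$, and let $\mu'$ be the shortest prefix of $\mu$ that flags $a$. It is nonempty. Let $c$ be the parity of its length and $m$ its last move. Consider any forward rule $(c,m,a,b)$; there is at least one.

Suppose that no proper prefix of $\mu'$ flags $b$. Let $\tau$ ask $a$ in rounds of parity $c$ and $b$ in the others. It plays the moves of $\mu'$ on its own turns, and stops as soon as the sequence of moves is not a prefix of $\mu'$. The only tests reached are those of the prefixes of $\mu'$, and the answer yes is only given at $\mu'$. So $\tau$ exposes $\sigma$, a contradiction.

Thus some proper prefix of $\mu'$ flags $b$, which has time $i-1$. By induction this prefix has length at least $i-1$, so $r\ge i$. If $r=i$, then $\mu'=\mu$ and the prefix has length exactly $i-1$. The remaining assertions follow from the induction hypothesis, applied to the premises of the second and third kinds of forward rules.

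\medskip\noindent\emph{Claim 2. Suppose that a position $\mu$ of length $r<T$ flags $(r,\star)$. If $r+1$ is odd, then some position $\mu m'$ flags $(r+1,\star)$. If $r+1$ is even, then both do.}

Suppose not. Let $a=(r,\star)$, $b=(r+1,\star)$ and $c=r\bmod2$. Let $m$ be the last move of $\mu$, with $m=0$ if $r=0$. Let $\tau$ ask $a$ in rounds of parity $c$ and $b$ in the others, and play the moves of $\mu$ on its own turns. If the move of round $r+1$ is its own, it chooses $m'$ such that $\mu m'$ does not flag $b$. It never stops in a round of parity $1-c$. In a round of parity $c$, it stops iff the sequence of moves is not a prefix of $\mu$.

The tests of parity $c$ that are reached belong to prefixes of $\mu$. By Claim~1, only $\mu$ itself flags $a$. The tests of parity $1-c$ that are reached belong to positions of length at most $r+1$. Those of length at most $r$ do not flag $b$, by Claim~1. Those of length $r+1$ extend $\mu$, and do not flag $b$ by assumption and by the choice of $m'$. So $\tau$ exposes $\sigma$ with the backward rule $(c,m,a,b)$, a contradiction.

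\medskip
By Claim~2, the existential player can choose his moves so that the position of length $r$ flags $(r,\star)$ for all $r\le T$, whatever the universal moves are. By Claim~1, the resulting valuation satisfies $\Phi$.
\end{proof}

\subparagraph{Objectives for the Query Problem.} A circuit of polynomial size recognizes the subsets of $\Theta$ that are rules. With one more variable per gate, we obtain a CNF formula $\chi$ of polynomial size over a set of variables $Y\supseteq\Theta$, with the following property. A set $X\subseteq\Theta$ is a rule iff its characteristic vector extends to a valuation satisfying $\chi$. We assume that no clause of $\chi$ contains two opposite literals.

In the \emph{declaration gadget}, Player~$1$ chooses a value $x$ for each $y\in Y$ in turn. After each choice, the play ends in a fresh terminal $\langle y,x\rangle$ with probability $1/2$, and with probability $1$ for the last variable. The arena $G_1$ starts with a random choice between $G_0$ and this gadget.

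Let $E_{y,x}$ be the objective of reaching $\langle y,x\rangle$. For $y\in\Theta$, we let $E_{y,1}$ also contain the plays that reach the terminal $y$ of $G_0$. Let $\Bad$ be the objective of reaching some terminal $\nm{flag}_{c,m}$ of $G_0$. The query is the negation of
\[\NZ(\Bad)\ \wedge\ \bigwedge_{y\in Y}\neg\big(\NZ(E_{y,0})\wedge\NZ(E_{y,1})\big)\ \wedge\ \chi\big[y:=\NZ(E_{y,1})\big].\]

For each $y$, at least one of $E_{y,0}$ and $E_{y,1}$ has positive probability. Suppose that the displayed formula holds. Then Player~$1$ almost surely declares a single valuation, which satisfies $\chi$ and thus defines a rule $X$. Only terminals of $X$ have positive probability in $G_0$, and one of them is a flag. So $\sigma$ is exposed. Conversely, if $\tau$ exposes $\sigma$ with a rule $X$, then Player~$1$ makes the displayed formula true by playing $\tau$ in $G_0$ and declaring a valuation that extends $X$ and satisfies $\chi$. By Lemmas~\ref{lem:true} and~\ref{lem:false}, the query problem is \EXPSP-hard.

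\subparagraph{Objectives for the SPS Problem.} We dominate the unwanted valuations, as in the $\mathsf{coNP}$-hardness proof of~\cite{BRT22}. From a new initial vertex, Player~$1$ chooses between:
\begin{itemize}
\item the arena $G_1$;
\item a copy $D_0$ of the declaration gadget;
\item for each clause $j\geq1$ of $\chi$, a copy $D_j$ of the gadget in which the variables of this clause are forced to falsify it.
\end{itemize}
The objectives $E_{y,x}$ include the corresponding terminals of all copies. Player~$0$ has objective $\overline{\Bad}$. Player~$1$ has the objectives $\overline{E_{y,x}}$ for all $y$ and $x$, and a \emph{bonus} objective, which is to avoid all terminals outside the copies $D_j$ with $j\ge1$.

For a valuation $\nu$ of $Y$, let $p_\nu$ be the payoff, on the objectives other than the bonus, that contains exactly the objectives $\overline{E_{y,1-\nu(y)}}$. These payoffs are pairwise incomparable. Every response enters some declaration gadget with positive probability, so its payoff is at most $(p_\nu,1)$ for some $\nu$. The payoff $(p_\nu,0)$ is always achievable through $D_0$. The payoff $(p_\nu,1)$ is achievable iff $\nu$ falsifies $\chi$.

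A response that gives positive probability to $\Bad$ does not get the bonus. It is therefore Pareto-optimal iff its payoff is $(p_\nu,0)$ for some $\nu$ satisfying $\chi$. As for the query problem, such a response exists iff $\sigma$ can be exposed. So the SPS problem is \EXPSP-hard.

All objectives in both reductions ask to reach or to avoid a set of terminals. They are thus reachability or safety objectives, and also parity objectives. This completes the proof of \autoref{thm:main}.

\section{LTL Objectives}\label{sec:ltl}

We now label the vertices with atomic propositions and give each objective by an LTL formula. In this setting, none of the three problems is harder than classical LTL synthesis.

\begin{theorem}\label{thm:ltl}
For LTL objectives, the query, SPS and UPRV problems are \TEXP-complete.
\end{theorem}
\begin{proof}
Translate each formula into a deterministic parity automaton with doubly exponentially many states and exponentially many priorities~\cite{Pit07}, and take the product of these automata with the arena. The product has doubly exponential size and the same out-degree $\Delta$ as the arena. The number $d$ of sets is exponential. The algorithms of \autoref{sec:upper} use $K=2^{O(t)}$ indices and test $2^{O(K)}$ requirements. By the time bound of \autoref{thm:core}, they run in doubly exponential time.

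Solving a zero-sum game with an LTL objective $\Omega$ and no random vertices is \TEXP-hard~\cite{PR89}. Such a game is determined in pure strategies, so Player~$0$ wins iff he can enforce the query $\AS(\Omega)$. This is also an instance of the SPS problem, with $\Omega_0=\Omega$ and $\Omega_1=\mathit{true}$. For the UPRV problem, we use the reduction at the end of \autoref{sec:upper} with this $\Omega$.
\end{proof}

\section{Nested Queries}\label{sec:pctl}

A query only constrains probabilities at the initial vertex. We show in this section that no algorithm exists when the operators $\AS$ and $\NZ$ may be nested.

\subparagraph{Qualitative PCTL Games.} The formulas of \emph{qualitative PCTL} are built from atomic propositions, which are sets of vertices. One may use Boolean connectives and the operators $\mathsf P^{\bowtie}\mathsf X\varphi$ and $\mathsf P^{\bowtie}(\varphi\,\mathsf U\,\varphi')$, where $\bowtie$ is ${>}0$ or ${=}1$. The modalities $\mathsf F$ and $\mathsf G$ are derived as usual. As in~\cite{BBFK06}, formulas are evaluated in the Markov chain induced by $(\sigma,\tau)$, whose states are the histories. Player~$0$ \emph{wins} if he has a strategy $\sigma$ such that the formula holds at $v_0$ for all $\tau$.

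\begin{theorem}\label{thm:pctl}
It is undecidable whether Player~$0$ wins a given stochastic game with a given qualitative PCTL objective. This holds whichever of the two players are restricted to pure strategies.
\end{theorem}

\subparagraph{Probabilistic B\"uchi Automata.} A probabilistic automaton with rational probabilities can be written as a tuple $(Q,\Sigma,q_0,\gamma,F)$ with $F\subseteq Q$ and $\gamma:Q\times\Sigma\times\mathbb Z_M\to Q$, where $M$ is a common denominator. Its random run on $w=w_0w_1\cdots$ is defined by $q_{n+1}=\gamma(q_n,w_n,k_n)$, where the $k_n$ are independent and uniform in $\mathbb Z_M$. The automaton is \emph{universal} if, on every infinite word, the run visits $F$ infinitely often with positive probability. Universality is undecidable~\cite{BGB12}. We construct a game that Player~$0$ wins iff the automaton is not universal.

\subparagraph{Intuition of the Reduction.} Player~$0$ spells a word, and must do so without knowing the state of the automaton. In each round, Player~$1$ commits to a label consisting of the current state and a shift $s$. The next random outcome $j$ is public, but the automaton uses $j+s$. The label is only revealed in a side branch, which Player~$1$ can make as unlikely as he wishes. A nested formula can read the label, while Player~$0$ never sees it on the main branch.

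\subparagraph{The Arena.} Each round begins at the initial vertex or at a vertex $b_{a,j}$, with $a\in\Sigma$ and $j\in\mathbb Z_M$. These vertices satisfy the proposition $\nm{begin}$ and lead to a vertex $u$ of Player~$1$. At $u$, Player~$1$ either goes to a terminal $e_{q,s}$, with $q\in Q$ and $s\in\mathbb Z_M$, or \emph{waits}. The terminals satisfy the proposition $\nm{end}$. If he waits, then with probability $1/2$ the play returns to $u$. Otherwise Player~$0$ chooses a letter $a$, an outcome $j$ is drawn uniformly, and the next round begins at $b_{a,j}$.

\subparagraph{The Objective.} We use the following abbreviations:
\begin{align*}
\nm{lab}_{q,s}&=\NZ\mathsf X\,\NZ(\neg\nm{begin}\ \mathsf U\ e_{q,s}), \qquad
\nm{st}_q=\bigvee_s\nm{lab}_{q,s},\qquad
\nm{acc}=\nm{begin}\wedge\bigvee_{q\in F}\nm{st}_q,\\
\nm{next}_{q,s}&=\neg\NZ\mathsf X\,\NZ\Big(\neg\nm{begin}\ \mathsf U\ \bigvee_{a,j}\big(b_{a,j}\wedge\neg\nm{st}_{\gamma(q,a,j+s)}\big)\Big).
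\end{align*}
Let $\nm{one}$ state that exactly one formula $\nm{lab}_{q,s}$ holds. The objective of Player~$0$ is $\neg\psi$, where
\begin{align*}
\psi={}&\nm{st}_{q_0}\ \wedge\ \AS\mathsf G\Big(\nm{begin}\to\nm{one}\wedge\bigwedge_{q,s}(\nm{lab}_{q,s}\to\nm{next}_{q,s})\Big)\\
&\wedge\ \AS\mathsf G\,\AS\mathsf F(\nm{end}\vee\nm{acc})\ \wedge\ \NZ\mathsf G\,\neg\nm{end}.
\end{align*}

\begin{lemma}
If the automaton is not universal, then Player~$0$ has a pure strategy that enforces $\neg\psi$ against all strategies.
\end{lemma}
\begin{proof}
Let $w$ be a word on which the run almost surely visits $F$ only finitely often. Let $\sigma$ play $w_n$ in round $n$, and suppose that $\psi$ holds under $(\sigma,\tau)$.

By the first two conjuncts, every history of positive probability that begins round $n$ has a unique label $(q_n,s_n)$. Moreover the first state is $q_0$, and $q_{n+1}=\gamma(q_n,w_n,j_n+s_n)$, where $j_n$ is the outcome drawn in round $n$. The shift $s_n$ is determined by the history before $j_n$ is drawn. So, given that history, $k_n=j_n+s_n$ is uniform. For rounds that are never completed, let $k_n$ be a fresh uniform variable. The $k_n$ are then independent and uniform, and on plays with infinitely many rounds, $(q_n)$ is the run that they define on $w$. Hence $\nm{acc}$ almost surely holds only finitely often.

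By the third conjunct, $\nm{end}\vee\nm{acc}$ almost surely holds infinitely often. So $\nm{end}$ is reached almost surely, which contradicts the fourth conjunct.
\end{proof}

\begin{lemma}
If the automaton is universal, then against every strategy $\sigma$, Player~$1$ has a pure strategy under which $\psi$ holds.
\end{lemma}
\begin{proof}
Let $s$ map each history $h$ that begins a round to a shift $s(h)$. This defines states $q(h)$ inductively. The initial history has state $q_0$. If $h'$ begins the round following that of $h$ and ends in $b_{a,j}$, then $q(h')=\gamma(q(h),a,j+s(h))$.

We define a strategy $\tau_s$. In round $n\ge0$, begun by $h$, it waits on the first $n+2$ visits to $u$, and goes to $e_{q(h),s(h)}$ on the next visit. Round $n$ leads to a terminal with probability at most $2^{-(n+2)}$. So the set of non-ending plays has probability at least $1/2$, and these plays have infinitely many rounds. The restriction $\mu$ of $\Pr^{\sigma,\tau_s}$ to the non-ending plays does not depend on $s$, because $s$ only affects which terminal is chosen.

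Now draw all the values $s(h)$ independently and uniformly. Along a fixed non-ending play, the numbers $j_n+s(h_n)$ are independent and uniform, where $h_n$ is the prefix that begins round $n$. So the states $q(h_n)$ form a random run on the word spelled by this play, and they visit $F$ infinitely often with positive probability. By Fubini's theorem, there is a map $s$ such that the set $D$ of non-ending plays with infinitely many $q(h_n)\in F$ has $\mu(D)>0$.

Fix this $s$, and apply \autoref{lem:thin} to $\sigma$, $D$ and $\mathcal T=\{\tau_s\}$. Let $\tau$ play as $\tau_s$, with one exception: if a history $h$ that begins a round has a low prefix, then $\tau$ goes to $e_{q(h),s(h)}$ without waiting. Under $(\sigma,\tau)$, every history $h$ of positive probability that begins a round has the unique label $(q(h),s(h))$. This gives the first two conjuncts of $\psi$.

Under $\tau$, all plays with a low prefix end, and $\tau$ agrees with $\tau_s$ along the plays of $\High$. By \autoref{lem:thin}, almost every play ends or is in $D$, which gives the third conjunct. The same lemma shows that $D$ has positive probability, which gives the fourth.
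\end{proof}

In each lemma, the successful strategy is pure and the opposing strategy is arbitrary. This proves \autoref{thm:pctl}.

\section{Conclusion}\label{sec:concl}

We have shown that turn-based stochastic games with arbitrary Boolean combinations of almost-sure and positive $\omega$-regular objectives are decidable. They are \EXPSP-complete for reachability, safety, parity and Boolean B\"uchi objectives, and \TEXP-complete for LTL. The same algorithm extends Pareto-rational verification and Stackelberg-Pareto synthesis to stochastic games. Chance raises the complexity of synthesis for parity objectives from \NEXP{} to \EXPSP, while universal verification stays in \PSP. Nesting the qualitative operators makes the games undecidable.

Three cases are not covered by our algorithm. The first is that of concurrent arenas. The second is that of queries which also contain sure objectives, as in~\cite{BGR20,CP19}. The third is that of general queries against an environment restricted to pure strategies, where witnesses can no longer be mixed.

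\end{document}
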